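# A short proof of the tight lower bound for discrete $k$-center in $\mathbb R^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chitnis and Saurabh proved that, under the Exponential Time Hypothesis, the exponent $k^{1-1/d}$ is optimal for exact and approximate discrete $k$-center in $\mathbb R^d$. Their proof combines a long geometric analysis with the Marx–Sidiropoulos lower bound for grid constraint problems. We give a short proof that starts from 3-SAT and uses only the Sparsification Lemma. The geometry comes down to one parity observation and one use of Pythagoras' theorem. The hard grid instance is a union of translates of a single cycle.

## 1. Introduction

In *discrete $k$-center* we are given a set $P\subset\mathbb R^d$ of $n$ points and an integer $k$. We seek a set of centers attaining
$$\mathrm{OPT}=\min_{C\subseteq P,\ |C|\le k}\ \max_{p\in P}\ \min_{c\in C}\|p-c\|,$$
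where the norm is Euclidean. For fixed $d$, Agarwal and Procopiuc [1] solve the problem exactly in time $n^{O(k^{1-1/d})}$, and within a factor $1+\varepsilon$ in time $(k/\varepsilon)^{O(k^{1-1/d})}n^{O(1)}$.

The Exponential Time Hypothesis (ETH) says that, for some $\delta>0$, 3-SAT on $N$ variables cannot be solved in time $O(2^{\delta N})$. We reprove the following theorem.

**Theorem 1 (Chitnis and Saurabh [5]).** *Assume ETH, fix $d\ge2$, and let $f$ be any function. Discrete $k$-center in $\mathbb R^d$ has*

- *(a) no $(1+\varepsilon)$-approximation algorithm with running time $f(k)\,(1/\varepsilon)^{o(k^{1-1/d})}\,n^{o(k^{1-1/d})}$, and*
- *(b) no exact algorithm with running time $f(k)\,n^{o(k^{1-1/d})}$.*

### Previous proofs

The exact bound for $d=2$ is implicit in work of Marx [7]. The proof of the full theorem has two layers.

1. **Grid hardness.** Marx and Sidiropoulos [8] prove a lower bound for a grid problem with inequality constraints. They use the Alon–Marx embedding of sparse graphs into Hamming graphs [2] and embed Hamming graphs into grids. They then convert arbitrary constraints into inequalities.
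2. **Geometry.** Chitnis and Saurabh reduce that problem to $k$-center using "core", "border" and "secondary" points. Their analysis needs seven distance estimates. One of these takes an appendix with seventeen cases.

Two recent papers treat related problems. Blank et al. [3] prove lower bounds for *continuous* $k$-center, again building on [8]. Cáceres, Kisfaludi-Bak and Odak [4] develop a gap version of [8] and apply it to problems including domination in unit ball graphs. They replace the initial embedding by the Cube Wiring Theorem, but follow the later reductions of [8] and use the gadgets of [7]. I know of no earlier proof of Theorem 1 simpler than that of [5].

### What is new

The contribution is a simplification of both layers.

- **No border points (Section 2).** All our points lie in small clusters around the points of a scaled integer lattice. Parity determines which clusters interact, so the case analysis disappears. Lemma 2 alone replaces the whole reduction of [5], from the same starting problem.
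- **Translates of one cycle (Section 4).** A single construction both embeds the Hamming graph in the grid and expresses its constraints by inequalities. We therefore need neither the theorem of [8] nor a wiring theorem.

Several ingredients are borrowed, and all are proved here. The sites, the rows of probes and the charging step in Section 2 are adapted from [5]. Lemma 3 is a version of the Alon–Marx embedding [2], with coordinate-by-coordinate routing in the style of Valiant and Brebner [10]. Forcing equality by a cycle of inequalities is an old device; see for example [7, 9].

### Conventions

The dimension $d\ge2$ is fixed, and constants in $O(\cdot)$ may depend on it. We write $[s]=\{1,\dots,s\}$. A *direction* is one of the $2d$ vectors $\pm e_1,\dots,\pm e_d$.

A *tiling instance* consists of

- a finite graph $(V,E)$ with $V\subset\mathbb Z^d$, in which every edge has the form $\{a,a+e\}$ for a direction $e$;
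- an integer $D\ge1$, and a list $R_a\subseteq\{-D,\dots,D\}^d$ for each $a\in V$.

A *solution* chooses $x_a\in R_a$ for each $a\in V$ so that
$$\langle x_a,e\rangle\ \ge\ \langle x_{a+e},e\rangle\qquad\text{for every edge }\{a,a+e\}.\tag{1}$$
Condition (1) is the same from either end of the edge. The geometric $\ge$-CSP used in [5] is a special case of this problem.

## 2. From tiling to $k$-center

**Lemma 2.** *Given a tiling instance, put $k=|V|$, $T=2D+1$ and $L=10dT^2$. In time polynomial in $D$ and the instance size, one can construct a set $P\subset\mathbb Z^d$ of $O(kD^d)$ points such that*

- *if the instance has a solution, then $\mathrm{OPT}\le L+\frac12$;*
- *otherwise, $\mathrm{OPT}\ge L+1$.*

*Proof.* Write
$$p(a,x)=2La+2x,\qquad q(a,e,t)=L(2a+e)+te.$$
The set $P$ consists of

- the *sites* $p(a,x)$ of each vertex $a$, for $x\in R_a$;
- the *probes* $q(a,e,t)$, for each vertex $a$ and each direction $e$. If $\{a,a+e\}\in E$, we take all integers $t$ with $|t|\le T$. Otherwise we take only $t=-T$.

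There are at most $kT^d+2dk(2T+1)$ points. Say that a point *covers* another if their distance is less than $L+1$. We need two facts.

Every point of $P$ is within distance $\sqrt d\,T\le L/10$ of $Lz$, where $z=2a$ for a site and $z=2a+e$ for a probe. We say that it belongs to *cluster* $z$.

**(F1)** *A probe in cluster $2a+e$ can be covered only by probes in that cluster, by sites of $a$, or by sites of $a+e$.*

Indeed, if $\|z-z'\|>1$, then points of clusters $z$ and $z'$ are at distance at least $(\sqrt2-\frac15)L>L+1$. Apart from $2a$ and $2a+2e$, every lattice neighbor of $2a+e$ has two odd coordinates, so its cluster is empty.

**(F2)** *The probe $q(a,e,t)$ is covered by $p(a,x)$ if and only if $t\le2\langle x,e\rangle$. It is covered by $p(a+e,y)$ if and only if $t\ge2\langle y,e\rangle$. When such a site covers it, the distance is at most $L+\frac12$.*

By Pythagoras, the squared distance from the probe to $p(a,x)$ is
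$$\bigl(L+t-2\langle x,e\rangle\bigr)^2+\rho,\qquad\text{where }0\le\rho\le dT^2\le L.$$
The number in parentheses is a positive integer. So the squared distance is at most $L^2+L<(L+\frac12)^2$ if $t\le2\langle x,e\rangle$, and at least $(L+1)^2$ otherwise. The claim about $p(a+e,y)$ follows from the identity $q(a,e,t)=q(a+e,-e,-t)$.

*From a solution to centers.* Given a solution $(x_a)$, choose the $k$ centers $p(a,x_a)$. Every site is within $L/5$ of a center. By (F2), every probe $q(a,e,-T)$ is within $L+\frac12$ of $p(a,x_a)$. On an edge $\{a,a+e\}$, condition (1) implies that every $t$ satisfies $t\le2\langle x_a,e\rangle$ or $t\ge2\langle x_{a+e},e\rangle$. So the remaining probes are also within $L+\frac12$ of a center.

*From centers to a solution.* Suppose that $C\subseteq P$ covers $P$ and $|C|\le k$. Let $B$ be the set of vertices with no site in $C$.

Take $a\in B$ and any direction $e$. By (F2), no site of $a+e$ covers $q(a,e,-T)$. Hence, by (F1), cluster $2a+e$ contains a center. There are $2d|B|$ such pairs $(a,e)$, and each cluster arises from at most two of them. Thus $C$ contains at least $d|B|$ probes, as well as at least $k-|B|$ sites. Since $d\ge2$, this forces $B=\emptyset$.

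So $C$ consists of exactly one site $p(a,x_a)$ for each vertex $a$. If (1) failed on an edge $\{a,a+e\}$, then $t=2\langle x_a,e\rangle+1$ would lie strictly between $2\langle x_a,e\rangle$ and $2\langle x_{a+e},e\rangle$. By (F1) and (F2), the probe $q(a,e,t)$ would be uncovered. Hence $(x_a)$ is a solution. ∎

Both the number of points and the reciprocal of the relative gap are polynomial in $k$ and $D$. For a reader who grants the Marx–Sidiropoulos theorem, as [5] does, Lemma 2 already gives Theorem 1. The rest of the paper removes that dependence.

## 3. Distributing a formula into bags

Call a CNF formula *sparse* if every clause has one to three variables and every variable occurs in at most three clauses.

By the Sparsification Lemma [6], ETH gives a $\delta'>0$ such that 3-SAT with $m$ clauses cannot be solved in time $O(2^{\delta'm})$. Replace each occurrence of a variable by a new copy, and link the copies of each variable by a cycle of implications [9]. This gives an equisatisfiable sparse formula with at most $3m$ variables. So ETH implies:

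> **(S)** For some $\delta>0$, satisfiability of sparse formulas with $N$ variables cannot be decided in time $O(2^{\delta N})$.

Fix an integer $s\ge2$ and put $K=s^{d-1}$. The *Hamming graph* $H$ has the $K$ nodes $[s]^{d-1}$. Two nodes are adjacent if they differ in exactly one coordinate. Let $\varphi$ be a sparse formula with $N$ variables. By adding fewer than $K^5$ unused variables, we may assume that $N$ is a positive multiple of $K^5$.

**Lemma 3.** *In polynomial time one can find sets of variables $X_u$, for $u\in H$, called bags, such that*

1. *the variables of each clause lie together in some bag;*
2. *for each variable occurring in $\varphi$, the nodes whose bags contain it induce a connected subgraph of $H$;*
3. *every bag has at most $12dN/K$ variables.*

*Proof.* Give each variable a *home* in $H$, with $N/K$ variables per home. The *type* of a clause is the set of homes of its variables, so there are at most $K^3$ types. Deal the clauses of each type to the $K$ nodes in turn. A node then receives at most $c/K+1$ clauses from a type with $c$ clauses.

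Whenever a clause dealt to $w$ contains a variable with home $h$, put that variable in the bags of all nodes on the *route*
$$(w_1,\dots,w_j,h_{j+1},\dots,h_{d-1}),\qquad j=0,\dots,d-1.$$
The route starts at $h$ and ends at $w$, and consecutive nodes are equal or adjacent. This gives properties 1 and 2.

Fix $h$ and $w$. At most $3N/K$ clauses have $h$ in their type. Of these, $w$ receives at most $3N/K^2+K^3\le4N/K^2$. So at most $12N/K^2$ variables use the route from $h$ to $w$.

Requiring the $j$-th node of a route to be $u$ fixes $d-1$ of the $2(d-1)$ coordinates of $(h,w)$, which leaves $K$ choices. Thus $u$ lies on at most $dK$ routes, and $|X_u|\le dK\cdot12N/K^2$. ∎

## 4. One cycle per bag

Let $Z$ be the directed cycle in $\mathbb Z^d$ that starts at the origin and takes $2s$ unit steps in each of the directions
$$e_1,\ e_2,\ \dots,\ e_d,\ -e_1,\ -e_2,\ \dots,\ -e_d,$$
in this order. Its $2d$ straight pieces, including their endpoints, are its *sides*. Define a linear map $\tau:\mathbb Z^{d-1}\to\mathbb Z^d$, and a cycle for each $u\in H$, by
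$$\tau(u)=(u,0)+(0,u),\qquad Z_u=Z+\tau(u).$$
For $d=2$, these cycles are squares shifted along the diagonal:

```
    +-------+
  +-+-----+ |
+-+-+---+ | |
| | |   | | |
| | +---+-+-+
| +-----+-+
+-------+
```

**Lemma 4.**

1. *If $u$ and $u'$ are adjacent in $H$, then $Z_u$ and $Z_{u'}$ share a vertex.*
2. *Among all the sides of all the cycles, distinct parallel sides are disjoint.*

*Proof.* For part 1, say that $u'$ arises from $u$ by adding $t$ to coordinate $i$, where $0<t<s$. Then $\tau(u')-\tau(u)=t(e_i+e_{i+1})$. Let $c$ be the corner where $Z$ turns from direction $e_i$ to direction $e_{i+1}$. Both $c-te_i$ and $c+te_{i+1}$ lie on $Z$, and
$$(c+te_{i+1})+\tau(u)=(c-te_i)+\tau(u').$$

For part 2, suppose that $b+\tau(u)=b'+\tau(u')$, where $b$ and $b'$ lie on sides of $Z$ parallel to $e_i$. Every entry of $b'-b=\tau(u-u')$ has absolute value less than $2s$. The two sides of $Z$ parallel to $e_i$ differ by $2s$ in every coordinate other than the $i$-th. So $b$ and $b'$ lie on the same side, and $\tau(u-u')$ is a multiple of $e_i$.

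If a vector $z\ne0$ has its first and last nonzero entries in positions $j\le l$, then $\tau(z)$ is nonzero in the two positions $j$ and $l+1$. Hence $u=u'$, and the two sides are the same. ∎

Each cycle will carry a truth assignment to its bag, written as a number. Condition (1) will say that this number never increases along the cycle, so it must be constant.

**The tiling instance.** Let $(V,E)$ be the union of the cycles $Z_u$, and let $D=2^{12dN/K}$. Order the variables. If a truth assignment $\alpha$ is defined on all of $X_u$, let $\alpha[u]\in\{0,\dots,D-1\}$ be its restriction to $X_u$, read as a binary number.

For $a\in V$, let $Y_a$ be the union of the bags $X_u$ with $a\in Z_u$. Call an assignment $\alpha$ to $Y_a$ *good* if it satisfies every clause whose variables all lie in $Y_a$. The list $R_a$ consists of the vectors
$$x(a,\alpha)=\sum_{(u,e)}\alpha[u]\,e\qquad(\alpha\text{ good}).$$
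The sum is over the pairs $(u,e)$ such that $a$ lies on the side of $Z_u$ with direction $e$.

By part 2 of Lemma 4, the directions in this sum are pairwise orthogonal. Hence $x(a,\alpha)\in\{-D,\dots,D\}^d$, and
$$\langle x(a,\alpha),e\rangle=\alpha[u]\qquad\text{for each pair }(u,e)\text{ in the sum}.\tag{2}$$
Orthogonality also shows that at most $d$ cycles pass through $a$. So $R_a$ can be computed by testing at most $D^d$ assignments.

**Lemma 5.** *This tiling instance has a solution if and only if $\varphi$ is satisfiable.*

*Proof.* Consider any choice $x_a=x(a,\alpha_a)$, with $\alpha_a$ good for each $a\in V$. By (2), condition (1) on a step $a\to a+e$ of $Z_u$ reads
$$\alpha_a[u]\ \ge\ \alpha_{a+e}[u].\tag{3}$$

If $\varphi$ has a satisfying assignment, let $\alpha_a$ be its restriction to $Y_a$. Each $\alpha_a$ is good, and (3) holds with equality.

Conversely, suppose that (3) holds on every step. Since $Z_u$ is a directed cycle, $\alpha_a[u]$ is constant along it. So all the $\alpha_a$ with $a\in Z_u$ restrict to the same assignment $\beta_u$ of $X_u$. As they are good, $\beta_u$ satisfies every clause whose variables lie in $X_u$.

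If $u$ and $u'$ are adjacent, their cycles share a vertex $a$. Then $\beta_u$ and $\beta_{u'}$ are both restrictions of $\alpha_a$, so they agree on $X_u\cap X_{u'}$. By property 2 of Lemma 3, each variable therefore has the same value in all bags that contain it. By property 1, these values satisfy every clause. ∎

## 5. Proof of Theorem 1

An exact algorithm is also a $(1+\varepsilon)$-approximation, so it suffices to prove (a). Suppose that a $(1+\varepsilon)$-approximation runs in time $f(k)(n/\varepsilon)^{g(k)}$, where $0\le g(k)=o(k^{1-1/d})$.

Fix a constant $s$. Given a sparse formula $\varphi$, build the tiling instance of Section 4 and apply Lemma 2. Run the algorithm with $\varepsilon=1/(3L)$. Since
$$(1+\varepsilon)\left(L+\tfrac12\right)<L+1,$$
Lemmas 2 and 5 show that the radius returned is less than $L+1$ exactly when $\varphi$ is satisfiable.

The number $k=|V|$ depends only on $s$ and $d$, so $f(k)$ is a constant. Also $n/\varepsilon=O(kD^{d+2})$. Up to a constant factor depending on $s$, the total running time is therefore
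$$D^{O(g(k)+1)}\,N^{O(1)}=2^{O\left(\frac{g(k)+1}{K}\,N\right)}\,N^{O(1)},$$
where the constants in the exponents do not depend on $s$. The padding of $N$ in Section 3 costs only another constant factor.

There are $K=s^{d-1}$ cycles, each with $4ds$ vertices, so $4ds\le k\le4ds^d$. Thus $k\to\infty$ as $s\to\infty$, while $k^{1-1/d}\le4dK$. It follows that $(g(k)+1)/K\to0$. For a large enough constant $s$, the running time is $O(2^{\delta N})$, which contradicts (S). ∎
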